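\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathbf X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Ramification of character varieties of hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, apart from its curves, the whole $\SL$-character variety of a
hyperbolic knot can be prescribed, simultaneously in characteristic zero and in
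all odd characteristics. In particular its dimension can ramify at any given
finite set of odd primes, by any amount and in either direction.

\vskip 2mm
\noindent\emph{AMS classification:} Primary 57K10; Secondary 14M35; 57K32.

\vskip 2mm
\noindent\emph{Keywords:} Character varieties, hyperbolic knots, positive
characteristic, twist flows.
\end{abstract}

\section{Introduction}

The $\SL$-character variety $\X(K)$ of a knot is defined over $\Z$, so it has a
version $\X(K)_\F$ over every algebraically closed field $\F$. For almost all
primes $p$, the number and the dimensions of its components are the same in
characteristic $p$ as in characteristic zero. At the other primes the variety is
said to \emph{ramify}. This is of topological interest because the construction
of essential surfaces by Culler and Shalen \cite{CS} works in every
characteristic \cite{GT}, so new components may detect new surfaces.

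Paoluzzi and Porti raised the problem of finding which ramification phenomena
occur for knots. They showed that the dimension jumps for certain orbifolds
branched along Montesinos knots \cite{PP1}, and that for infinitely many knots of
prime period $p$ the number of invariant curves drops in characteristic $p$
\cite{PP2}. Further examples are given in \cite{PP3}. Garden and Tillmann
\cite{GT} found a closed hyperbolic manifold in which essential surfaces are
detected in characteristic $2$ only. We know of no earlier hyperbolic knot for
which the dimension of $\X(K)$ itself was shown to ramify.

We solve this problem for the components of dimension at least two. As in
\cite{PP2}, characteristic $2$ is excluded: throughout, $\F$ is an algebraically
closed field of characteristic different from $2$. An epimorphism of the knot
group $\pi_1(K)$ onto a group $G$ determines the closed subset
$\X_G\subset\X(K)_\F$ of characters of representations whose projection to
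$\PGL(\F)$ factors through $G$. Our main result says that, for a suitable knot,
this subset accounts for everything but curves.

\begin{Theorem}\label{t:main}
Let $G$ be a non-trivial finitely generated group which is the normal closure of
an element $\mu$. There are a hyperbolic knot $K\subset\mathbf S^3$ and an
epimorphism $\pi_1(K)\to G$, taking a meridian to $\mu$, such that for every $\F$
all components of $\X(K)_\F$ not contained in $\X_G$ have dimension at most one.
\end{Theorem}

The groups in the statement are exactly the non-trivial quotients of knot groups
\cite{GA,Jo}. Taking for $G$ a group of elementary matrices we obtain:

\begin{Theorem}\label{t:scheme}
Let $Y$ be a scheme of finite type over $\Z[1/2]$. There is a hyperbolic knot $K$
such that, for every $\F$, the components of dimension at least two of $\X(K)_\F$
are, up to birational equivalence, those of $Y_\F$, each taken twice.
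\end{Theorem}

The two copies correspond to the two lifts to $\SL$ of a representation in
$\PGL$. When $Y$ is a disjoint union of affine spaces over $\Z[1/M]$ and over
prime fields, we get a complete list of the possible dimensions.

\begin{Corollary}\label{c:dim}
Let $D$ be a function from $\{0\}\cup\{\text{odd primes}\}$ to the positive
integers. There is a hyperbolic knot whose character variety has dimension $D(p)$
in characteristic $p$, for all $p$, if and only if $D(p)=D(0)$ for almost all $p$.
\end{Corollary}

By Dehn filling, we can also choose the characteristics in which ideal points
detect a surface in a closed manifold.

\begin{Corollary}\label{c:closed}
Let $\mathcal P$ be a non-empty finite set of odd primes. There is a closed
hyperbolic $3$-manifold whose character variety over $\F$ is infinite if and only
if the characteristic of $\F$ belongs to $\mathcal P$.
\end{Corollary}

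Theorem~\ref{t:scheme} is related to the universality theorem of Kapovich and
Millson \cite{KM}, which realises singularities on representation schemes of
closed $3$-manifolds, and to that of Rapinchuk \cite{Ra}, which concerns
$\mathrm{SL}_n$ and groups with property (T). Both are in characteristic zero.
Knots with components of dimension greater than one are constructed in
\cite{PP1,CPY}. To determine ramification, however, it is not enough to produce
components. One has to bound all the others, at all primes at once, and this is
the content of Theorem~\ref{t:main}.

The idea is the following. A bridge sphere presents the representation variety of
a knot as the intersection of two half-dimensional subvarieties of the
representation variety of a punctured sphere. We move one of them by Dehn twists
along curves that are trivial in $G$. These twists fix the representations of
$G$, whereas the associated flows of Goldman \cite{Go} move any other
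Zariski-dense representation in all directions. From this we derive a substitute
for Kleiman's transversality theorem \cite{Kl}, in which the algebraic group is
replaced by a group of braids and the ground field by $\Z[1/2]$.

Section~\ref{s:bridge} contains the topology: it constructs the knots and proves
that they are hyperbolic. Section~\ref{s:flows} recalls what we need about
representation varieties and twist flows. In Section~\ref{s:simple} we show that
there are enough simple curves which are trivial in $G$. The moving lemma is
proved in Section~\ref{s:moving}, and Section~\ref{s:vertical} rules out
accidental primes, completing the proof of Theorem~\ref{t:main}.
Theorem~\ref{t:scheme} and Corollary~\ref{c:closed} are deduced in
Section~\ref{s:modp}.

\section{Bridge spheres and hyperbolic knots}\label{s:bridge}

Choose conjugates $\omega_1,\dots,\omega_b$ of $\mu$ that generate $G$, with
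$\omega_1=\dots=\omega_r=\mu$. Here $r\ge3$ is an absolute constant, to be fixed
in Section~\ref{s:simple}. Let $\Sigma$ be a sphere with $2b$ punctures on its
equator, and let
$$\pi=\pi_1(\Sigma)=\langle x_1,\dots,x_{2b}\mid x_1\cdots x_{2b}\rangle .$$
Define $c\colon\pi\to G$ by $c(x_{2i-1})=\omega_i$ and $c(x_{2i})=\omega_i^{-1}$.
We write $N$ for the kernel of $c$, and $\cS$ for the set of essential simple
closed curves that lie in $N$. Since $\mu\ne1$, no loop around a single puncture
lies in $N$. The Dehn twist $\tau_\gamma$ along a curve $\gamma\in\cS$ preserves
$c$, and hence $\cS$.

A \emph{geometric basis} of $\pi$ is the image of $(x_1,\dots,x_{2b})$ under a
braid. The next observation is familiar from the theory of Hurwitz spaces, see
\cite[Appendix]{FV}.

\begin{Lemma}\label{l:hurwitz}
Let $\kappa$ be a homomorphism defined on $\pi$. Assume that two consecutive
elements of a geometric basis have inverse images, and let $\eta$ belong to the
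group generated by the images of the other elements. Then some pure braid
conjugates these two images by $\eta$ and leaves the others unchanged.
\end{Lemma}

\begin{proof}
The pair can be slid past a neighbour in two ways. The first conjugates the
neighbour by the product of the pair, which changes no image. The second
conjugates the pair by the neighbour or by its inverse. It suffices to combine
these moves.
\end{proof}

Let $a_j$ be the arc of the equator from the $j$th puncture to the next one. Let
$T$ be the trivial tangle obtained by pushing the \emph{odd arcs}
$a_1,a_3,\dots,a_{2b-1}$ into a ball bounded by the sphere. Its group is the free
group $\pi/\langle\!\langle x_{2i-1}x_{2i}\rangle\!\rangle$. For a braid
$\varphi$, let $K_\varphi\subset\mathbf S^3$ be the link formed by $\varphi(T)$ on
one side of $\Sigma$ and $T$ on the other. If $\varphi$ preserves $c$, then $c$
induces an epimorphism $\pi_1(K_\varphi)\to G$.

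There is a braid $\beta$ preserving $c$ such that $K_\beta$ is a knot. Indeed, by
Lemma~\ref{l:hurwitz} we can give the first pair of punctures the same images as
the $i$th pair, and slide it next to that pair. The four images commute, so we can
exchange the two punctures with image $\omega_i$ and then undo the previous moves.
This realises the transposition $(1,2i-1)$ by a braid that preserves $c$. We take
for $\beta$ a product of such braids that permutes the odd punctures cyclically.

Our knots will be the $K_\varphi$ with
\begin{equation}\label{e:phi}
\varphi=\tau_{\gamma_k}^{n_k}\cdots\tau_{\gamma_1}^{n_1}\beta,
\qquad \gamma_i\in\cS .
\end{equation}
To prove that they are hyperbolic we estimate their bridge distance, in the spirit
of \cite{He}. Let $\mathcal D$ be the set of essential curves of $\Sigma$ that
bound discs in the exterior of $T$. We write $d_\gamma$ for the distance between
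projections to the annulus with core $\gamma$ \cite{MM}.

\begin{Lemma}\label{l:busting}
Some $\gamma_*\in\cS$ meets every curve of $\mathcal D$ and is such that
$\mathcal D$ has finite diameter for $d_{\gamma_*}$. Moreover $\cS$ is unbounded
in the curve complex of $\Sigma$.
\end{Lemma}

\begin{proof}
Let $\Delta$ be the union of the boundaries of small neighbourhoods of
$a_4,a_6,\dots,a_{2b}$. The odd arcs cut $\Delta$ into segments. Together, these
arcs and segments cut $\Sigma$ into discs, none of which meets the same side of an
odd arc twice. Call a curve \emph{full} if it contains a parallel copy of every
segment of $\Delta$. If an essential simple curve is full, or disjoint from a full
one, its intersections with the odd arcs spell a non-empty cyclically reduced word
in the group of $T$. So it does not belong to $\mathcal D$. Thus a full curve
$\gamma_*$ meets all curves of $\mathcal D$. A curve that twists many times around
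$\gamma_*$ is itself full, which gives the bound on the diameter.

We look for a full curve in $\cS$. Let $\Sigma'$ be the complement of a
neighbourhood of $a_2$, and regard its boundary as a puncture. As $x_2x_3\in N$,
pushing this puncture around $\Sigma'$ preserves the set of curves of $\cS$ that
are essential in $\Sigma'$. This set contains $x_5x_6$. The point-pushing group is
an infinite normal subgroup of the pure mapping class group, so each of its orbits
of curves is dense in the space of projective laminations of $\Sigma'$ \cite{MP}.
Any curve close enough to $\Delta$ is full.

By this density, and because $x_1x_2$ and $x_2x_3$ are in $\cS$, every essential
curve of $\Sigma$ meets a curve of $\cS$. Hence the twists along $\cS$ generate an
infinite irreducible group, which contains a pseudo-Anosov class \cite{Iv}. The
orbits of this class in the curve complex are unbounded \cite{MM}.
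\end{proof}

\begin{Proposition}\label{p:hyp}
Let $\cS_0\subset\cS$ be finite. There are an integer $\ell$ and arbitrarily long
sequences $\gamma_1,\dots,\gamma_k$ in $\cS$ with the following properties. Any
$\ell$ consecutive terms include all of $\cS_0$, and the knot defined by
\eqref{e:phi} is hyperbolic whenever all the $n_i$ are large enough.
\end{Proposition}

\begin{proof}
Start with $\beta(\gamma_*)$, run through $\cS_0$ any number of times, and end
with $\gamma_*$. Between any two terms insert a fixed curve of $\cS$ at distance at
least $5$ from all of them.

Let $\alpha_0\in\varphi(\mathcal D)$ and $\alpha_{k+1}\in\mathcal D$, and put
$\alpha_i=\tau_{\gamma_k}^{n_k}\cdots\tau_{\gamma_{i+1}}^{n_{i+1}}(\gamma_i)$ for
$1\le i\le k$. Consecutive curves of this sequence intersect. By
Lemma~\ref{l:busting}, $d_{\alpha_i}(\alpha_{i-1},\alpha_{i+1})\ge n_i-A$, where
$A$ depends neither on the exponents nor on $\alpha_0,\alpha_{k+1}$. For large
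exponents, Behrstock's inequality \cite{Be} shows by induction that $\alpha_0$ and
$\alpha_{k+1}$ meet $\alpha_i$, and that $d_{\alpha_i}(\alpha_0,\alpha_{i-1})$ and
$d_{\alpha_i}(\alpha_{i+1},\alpha_{k+1})$ are bounded by a universal constant.
Therefore $d_{\alpha_i}(\alpha_0,\alpha_{k+1})$ is large. By the bounded geodesic
image theorem \cite{MM}, a geodesic from $\alpha_0$ to $\alpha_{k+1}$ passes
within distance $1$ of both $\alpha_1$ and $\alpha_2$. So $\varphi(\mathcal D)$
and $\mathcal D$ are at distance at least $3$, and this implies that the knot is
hyperbolic \cite{BS}.
\end{proof}

\section{Representation varieties and twist flows}\label{s:flows}

Our schemes are of finite type over $\Z[1/2]$. Unless a field is specified,
dimension means Krull dimension, so that the base $B=\Spec\Z[1/2][t]$ has
dimension $2$. The dimension of an irreducible $B$-scheme is the dimension of the
closure of its image plus that of its generic fibre. We call the latter its
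\emph{relative dimension}. Closed subsets are given their reduced structure.

Let $\cR$ be the $B$-scheme of absolutely irreducible representations
$\rho\colon\pi\to\SL$ such that every $\rho(x_j)$ is non-central and has trace
$t$. We do not divide by conjugation, and we write $\bar\rho$ for the projection
of $\rho$ to $\PGL$. Since $2$ is invertible, the trace form of $\mathfrak{sl}_2$
is non-degenerate and an irreducible representation has no invariant vector in
$\mathfrak{sl}_2$. It follows that $\cR$ is smooth over $B$, of relative dimension
$4b-3$. The tangent space to the fibre consists of the cocycles
$\pi\to\mathfrak{sl}_2$ that restrict to a coboundary on each
$\langle x_j\rangle$. Their classes form the parabolic cohomology
$H^1_{\mathrm{par}}\subset H^1=H^1(\pi;\mathfrak{sl}_2)$.

The representations that factor through the group of a trivial tangle form a
closed subscheme of $\cR$. It is smooth over $B$ with irreducible fibres of
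dimension $2b$. So it has dimension $2b+2$, and it is locally defined by
$$d=2b-3$$
equations. Every component of the intersection of two such subschemes therefore
has dimension at least $5$. Dimension $5$ is what one expects from a curve of
characters defined over $\Z[1/2]$.

Given a simple curve $\gamma$, choose a geometric basis such that
$\gamma=x_1'\cdots x_j'$. If $h\in\mathrm{GL}_2$ commutes with $\rho(\gamma)$, let
$h\cdot\rho$ be obtained from $\rho$ by conjugating the images of
$x_1',\dots,x_j'$ by $h$. The twist $\tau_\gamma$ acts by
$\rho\mapsto\rho(\gamma)\cdot\rho$. Let $v_\gamma$ be the vector field on $\cR$
obtained by differentiating $h\cdot\rho$ at $h=1$, in the direction of the
traceless part of $\rho(\gamma)$. For $w\in H^1$ and $g\in\pi$ put
$$f_w(g)=\tr(w(g)\rho(g)),$$
the derivative of the trace of $g$ in the direction $w$.

Over any $\F$, Poincar\'e duality gives a non-degenerate alternating form on
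$H^1_{\mathrm{par}}$. The class of $v_\gamma$ is dual to the cycle $\gamma$ with
coefficient the traceless part of $\rho(\gamma)$, so that
\begin{equation}\label{e:goldman}
\langle v_\gamma,w\rangle=\pm f_w(\gamma)
\qquad\text{for } w\in H^1_{\mathrm{par}}.
\end{equation}
Over $\mathbb C$ and for fixed $t$, this form makes the quotient of $\cR$ by
conjugation a symplectic manifold. In it, $v_\gamma$ is the Hamiltonian field of
the trace of $\gamma$ up to sign, and trivial tangles define Lagrangian
submanifolds. See \cite{Go,GHJW}.

\section{Simple curves in the kernel}\label{s:simple}

\begin{Proposition}\label{p:two}
If the constant $r$ is large enough, the following holds. Let $\rho\in\cR(\F)$
have Zariski-dense image, with $\bar\rho(N)\ne1$, and let $w,w'\in H^1$ be
non-zero. Then $f_w(\gamma)f_{w'}(\gamma)\neq0$ for some $\gamma\in\cS$.
\end{Proposition}

Call a sequence $(g_1,\dots,g_m)$ in $\pi$ a \emph{system} if its terms are the
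products of disjoint blocks of consecutive elements of a geometric basis, taken in
order. Equivalently, the $g_i$ bound discs of the sphere that meet only at the base
point, around which they appear in this order. A subsequence of a system is a
system, and the product of its terms is a simple loop. Moving a term across its
neighbour, while conjugating it by this neighbour or its inverse as in the braid
action, gives again a system.

\begin{Lemma}\label{l:system}
For every $m$, if $r$ is large enough in terms of $m$ and $\rho$ is as above,
there is a system of $m$ elements of $N$ that are not killed by $\bar\rho$.
\end{Lemma}

\begin{proof}
The elements $x_jx_{j+1}$ with $j<2r$ lie in $N$. If $2m$ of them survive under
$\bar\rho$, we take $m$ whose indices have the same parity. Otherwise there are
$2m$ consecutive pairs $(x_{2i-1},x_{2i})$, with $i\le r$, that have the same
image $(g,g^{-1})$ under $\bar\rho$. Here $g\ne1$.

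The group $\bar\rho(N)$ is non-trivial and normal in a Zariski-dense subgroup of
$\PGL(\F)$, so it is Zariski-dense. Choose $\nu\in N$ such that $\bar\rho(\nu)$
does not commute with $g$. Apply Lemma~\ref{l:hurwitz} to $\kappa=(c,\bar\rho)$ in
order to conjugate every second of our $2m$ pairs by $\kappa(\nu)$. This is
allowed, because the first of these pairs stays in place, so the remaining elements
always generate $\kappa(\pi)$. The images under $c$ do not change. In the new basis,
multiply the second element of each unmoved pair by the first element of the next
pair. These $m$ products form the required system.
\end{proof}

\begin{proof}[Proof of the proposition]
A cocycle representing $w$ gives a representation $\rho_w=(1+\epsilon w)\rho$ on
$\F[\epsilon]^2\cong\F^4$, where $\epsilon^2=0$, and $f_w$ is a linear function of
$\rho_w$. So $f_wf_{w'}$ is a linear function of
$\theta=\rho_w\otimes_\F\rho_{w'}$. We shall use only that $\theta$ takes values
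in an algebra of dimension $256$.

Say that a unital subalgebra $\mathcal A$ is \emph{$m$-fold} if some system of
elements of $N$ can be divided into $m$ consecutive parts, the image of each of
which under $\theta$ generates $\mathcal A$.

First, for any given $m$ and large $r$, there is an $m$-fold algebra containing an
element $\theta(g)$ with $\bar\rho(g)\ne1$. To see this, take a system of length
$m^{256}$ from Lemma~\ref{l:system}. For $0\le j\le256$, consider the least
dimension of an algebra generated by $m^j$ consecutive terms. It is non-decreasing
in $j$, so it takes the same value at some $j$ and $j+1$. An interval of length
$m^{j+1}$ that realises this value generates the same algebra as each of its
subintervals of length $m^j$.

Secondly, a $(4m+1)$-fold algebra $\mathcal A$ which is not normalised by
$\theta(\pi)$ is strictly contained in an $m$-fold algebra. Indeed, the geometric
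basis underlying the system has an element $x$ such that $\theta(x)$ does not
normalise $\mathcal A$. There are $2m$ parts that lie entirely on one side of $x$,
and we discard the rest. Move the $m$ parts nearest to $x$ across it, and forget
$x$. Each of them now generates
$\mathcal A'=\theta(x)^{\pm1}\mathcal A\,\theta(x)^{\mp1}\ne\mathcal A$. Next move
them across the other $m$ parts until the two kinds alternate. This conjugates them
by units of $\mathcal A$. Each of the $m$ resulting pairs of parts generates the
algebra generated by $\mathcal A$ and $\mathcal A'$.

The second step can be repeated fewer than $256$ times. Hence, if $r$ exceeds an
absolute constant, there is a $256$-fold algebra $\mathcal A$ normalised by
$\theta(\pi)$ such that the normal subgroup $N'=\theta^{-1}(\mathcal A)$ of $\pi$
satisfies $\bar\rho(N')\ne1$.

We claim that $\mathcal A$ is spanned by images of simple loops of $N$. Let $V_j$
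be the span of the images of the products of all subsequences of the first $j$
parts, so that $\F=V_0\subset V_1\subset\dots\subset V_{256}\subset\mathcal A$. For
some $j$ we have $V_j=V_{j+1}$. Then $V_j$ is stable under right multiplication by
a set of generators of $\mathcal A$, and so it equals $\mathcal A$.

Suppose now that $f_wf_{w'}$ vanishes on $\cS$. It also vanishes on the trivial
loop, hence on $N'$ by the claim. Let $N''\subset N'$ be the preimage of the
identity component of the Zariski closure of $(\rho_w\oplus\rho_{w'})(N')$. This
subgroup is normal in $\pi$, and $\rho(N'')$ is Zariski-dense. The identity
component being irreducible, one of the two functions, say $f_w$, vanishes on
$N''$. A first order deformation of an irreducible representation with constant
character is trivial, so $w$ restricts to zero on $N''$. But $N''$ has no invariant
vector in $\mathfrak{sl}_2$, so restriction to $N''$ is injective on $H^1$. This
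is a contradiction.
\end{proof}

We fix such an $r$. As $\pi$ is free, the spaces $H^1$ form a vector bundle over
$\cR$. The equations $f_w(\gamma)f_{w'}(\gamma)=0$, for $\gamma\in\cS$, define a
closed subset of $\mathbf P(H^1)\times_\cR\mathbf P(H^1)$. By noetherianity, it is
already defined by the curves of a finite set $\cS_0\subset\cS$.

\begin{definition}
We denote by $U\subset\cR$ the complement of the projection of this closed subset.
\end{definition}

The set $U$ is open. It is invariant under conjugation and under the braids that
preserve $c$, and it contains the representations of Proposition~\ref{p:two}. From
\eqref{e:goldman} we get:

\begin{Corollary}\label{c:span}
Let $\rho\in U(\F)$ and let $w\in H^1$ be non-zero. The classes of the $v_\gamma$
with $\gamma\in\cS_0$ and $f_w(\gamma)\ne0$ span $H^1_{\mathrm{par}}$.
\end{Corollary}

\section{A moving lemma}\label{s:moving}

From now on we work inside $U$. A \emph{subvariety} will be an irreducible closed
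subset of $U$ that is invariant under conjugation. Let $L'\subset U$ consist of the
representations that factor through the group of $T$. Then $\varphi L'\cap L'$ is
the part of the representation scheme of $K_\varphi$ that lies in $U$.

We first describe the effect of the powers of one twist $\tau=\tau_\gamma$, with
$\gamma\in\cS$. Let $Z\subset U\times\mathbf P^1$ be the open set of pairs
$(\rho,[u_0:u_1])$ such that $\rho(\gamma)$ is non-central,
$h=u_0+u_1\rho(\gamma)$ is invertible, and $h\cdot\rho\in U$. We write its points
as $(\rho,h)$ and put
$$s(\rho,h)=\rho,\qquad e(\rho,h)=h\cdot\rho .$$
The involution $(\rho,h)\mapsto(h\cdot\rho,h^{-1})$ exchanges $s$ and $e$, so both
are smooth and their non-empty fibres are irreducible curves. We call
$e(s^{-1}(\rho))$ the \emph{flow line} of $\rho$. Let $D_n\subset Z$ be the section
$h=\rho(\gamma)^n$; on it we have $e=\tau^n\circ s$.

For a subvariety $R$, let $R^0$ be the closure of the set of points of $R$ at which
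$\rho(\gamma)$ is central or whose flow line is contained in $R$. It is preserved by
$\tau$. We say that $R$ is \emph{$\gamma$-invariant} if $R^0=R$. If it is not, let
$R^+$ be the closure of $s(e^{-1}R)$. The map $s$ is quasi-finite on
$e^{-1}(R\setminus R^0)$, so $R^+$ is a subvariety of dimension $\dim R+1$ that
contains $R$.

Let $L$ be the image of $L'$ under a braid that preserves $c$, and put
$$Q=s^{-1}L\cap e^{-1}(R\setminus R^0).$$
The map $e$ induces an isomorphism of schemes
\begin{equation}\label{e:cut}
Q\cap D_n\cong\tau^nL\cap(R\setminus R^0).
\end{equation}
For each component $Q_1$ of $Q$ choose a non-empty open subset $Q_1^\circ$ of $Q$
contained in $Q_1$; the choice will matter only in Section~\ref{s:vertical}. We
impose two conditions on $n$:
\begin{itemize}
\item[(i)] $\tau^n$ preserves each component of $R^0$;
\item[(ii)] if some $Q_1$, or a component of some $Q_1\setminus Q_1^\circ$, is
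contained in $D_n$, then it is contained in $D_0$.
\end{itemize}
The integers $n$ for which $D_n$ contains a given irreducible set form a coset of a
subgroup of $\Z$, or the empty set. Hence both conditions hold for all large
multiples of a suitable integer.

\begin{Lemma}\label{l:step}
Under these conditions, to each component $C$ of $\tau^nL\cap R$ one can associate
a subvariety $R'$ and a component $C'$ of $L\cap R'$ containing $\tau^{-n}C$, in
one of the following ways.
\begin{itemize}
\item[(a)] $R'$ is a component of $R^0$, and $C'=\tau^{-n}C$.
\item[(b)] $R'=R$, and $\rho(\gamma)^n$ is central for all $\rho\in C$.
\item[(c)] $R'=R^+$, and $\dim C'\ge\dim C+1$.
\end{itemize}
If equality holds in (c), then $C'$ is the closure of $s(Q_1)$ for a component $Q_1$
of $Q$, and $C$ corresponds under \eqref{e:cut} to a component of
$Q_1^\circ\cap D_n$.
\end{Lemma}

\begin{proof}
If $C\subset R^0$ we are in case (a), by (i). Otherwise $C$ corresponds to a
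component $\tilde C$ of $Q\cap D_n$. If $\tilde C\subset D_0$, then
$\rho(\gamma)^n$ is central on $C$. So $\tau^n$ fixes $C$ pointwise and we are in
case (b). If $\tilde C\not\subset D_0$, choose a component $Q_1$ containing it. By
(ii) we have $\tilde C\ne Q_1$. Since $s$ is quasi-finite on $Q$, any component $C'$
of $L\cap R^+$ that contains $s(Q_1)$ has dimension at least
$\dim Q_1\ge\dim C+1$. In case of equality $\tilde C$ is a divisor in $Q_1$. It is
not a component of $Q_1\setminus Q_1^\circ$, by (ii), so it meets $Q_1^\circ$.
\end{proof}

We now iterate. Apply Proposition~\ref{p:hyp} to the set $\cS_0$ of
Section~\ref{s:simple}, put $k_0=(12b+1)\ell$, and fix a sequence
$\gamma_1,\dots,\gamma_k$ with $k\ge2k_0$.

We define finite families of subvarieties by \emph{descending} induction, starting
from $\cF_k=\{L'\}$. For each $R\in\cF_i$, and with $\gamma=\gamma_i$, the family
$\cF_{i-1}$ contains $R$ and the components of $R^0$. If $R$ is not
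$\gamma$-invariant, it also contains $R^+$. If moreover $R$ dominates $B$, then
$s\colon e^{-1}R\to R^+$ is \'etale over a largest dense open set, and we add the
components of its complement. These families do not depend on the exponents.

The exponents are chosen by \emph{ascending} induction. Put $L_0=\beta L'$ and
$L_i=\tau_{\gamma_i}^{n_i}L_{i-1}$. Once $L_i$ is known, we mark a closed point on
each component $C$ of each $L_i\cap R$ with $R\in\cF_i$. We choose it so that $C$ is
smooth there over the closure of its image in $\Spec\Z$. If the scheme $L_i\cap R$ is
generically reduced along $C$, we also ask that it coincide with $C$ near this
point. Then we require $n_i$ to satisfy (i) and (ii) for $L=L_{i-1}$ and all
$R\in\cF_i$, and also:
\begin{itemize}
\item[(iii)] $\tau_{\gamma_i}^{n_i}$ is the identity on the first infinitesimal
neighbourhood in $U$ of every point marked so far.
\end{itemize}
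Such a neighbourhood is a point of $U$ with values in a finite ring, and so its
orbit under a twist is finite. Thus all three conditions hold when $n_i$ is a large
multiple of an integer determined by the previous choices.

Let $R_i\in\cF_i$ and let $C_i$ be a component of $L_i\cap R_i$. Repeated use of
Lemma~\ref{l:step} gives, for $j<i$, a subvariety $R_j\in\cF_j$ and a component
$C_j$ of $L_j\cap R_j$. We call the pairs $(C_j,R_j)$ the \emph{ancestors} of
$(C_i,R_i)$. In each of the three cases,
\begin{equation}\label{e:excess}
\dim C_{j-1}\ge\dim C_j,\qquad
\dim C_{j-1}-\dim R_{j-1}\ge\dim C_j-\dim R_j .
\end{equation}

\begin{Proposition}\label{p:moving}
Assume that $i\ge k_0$ and $\dim C_i\ge5$. Then $R_j$ has relative dimension $4b-3$
for some $j\ge i-k_0$, and $\dim C_i\le\dim R_i-d$.
\end{Proposition}

\begin{proof}
Call the $j$th step \emph{idle} if $R_{j-1}=R_j$ and
$C_j=\tau_{\gamma_j}^{n_j}C_{j-1}$. At any other step the integer
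$2\dim C_j-\dim R_j$ increases strictly as we pass from $j$ to $j-1$. It lies
between $-4b$ and $8b$, so at most $12b$ steps are not idle. Among the $k_0$ steps
that precede $(C_i,R_i)$ there are therefore $\ell$ consecutive idle ones. Let $R$
be the common value of $R_j$ along them, and let $y$ be the point marked on the
earliest of the corresponding $C_j$.

By (iii), all these $C_j$ pass through $y$. Their fibres over $\Spec\Z$ are smooth at
$y$ and have the same tangent space there. This space has dimension at least $4$, so
it contains a cocycle whose class $w\in H^1$ is non-zero.

Every $\gamma\in\cS_0$ is used in one of our idle steps. If that step is of type
(b), the trace of $\gamma$ takes finitely many values on the fibre of $C_j$, and so
$f_w(\gamma)=0$. Otherwise it is of type (a), and $R$ is $\gamma$-invariant. By
Corollary~\ref{c:span}, the $v_\gamma$ for which $R$ is $\gamma$-invariant span
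$H^1_{\mathrm{par}}$ at $y$. This is an open condition and $y\in R$, so they also
span at the generic point of $R$. There they are tangent to the reduced geometric
fibre of $R$ over $B$, as are the coboundaries. Hence $R$ has relative dimension
$4b-3$.

The fibres of $L_j$ over $B$ have dimension $2b$, so $\dim(L_j\cap R)\le\dim R-d$.
The last assertion now follows from \eqref{e:excess}.
\end{proof}

In particular every component of $L_k\cap L'$ has dimension exactly $5$. This is
enough for Theorem~\ref{t:main} in characteristic zero. A component lying over a
single prime would, however, give a surface of characters in that characteristic.

\section{Absence of accidental primes}\label{s:vertical}

\begin{definition}
A component $C$ of $L\cap R$ is \emph{good} if it dominates $B$, has dimension
$\dim R-d$, and the scheme $L\cap R$ is generically reduced along it.
\end{definition}

Since $L$ is locally defined by $d$ equations, $R$ is then smooth and transverse to
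$L$ at a general point of $C$. We say that a subvariety dominating $B$ is
\emph{coisotropic} if its fibre over a transcendental $t\in\mathbb C$ is coisotropic
modulo conjugation. This holds for $L'$. It passes from $R$ to $R^+$, because $R^+$
is swept out by images of $R$ under a Hamiltonian flow.

The last part of the next proof concerns tangencies between a plane curve and
one-dimensional subgroups of a torus. These were studied, with a view to Dehn
filling, by March\'e and Maurin \cite{MaMa}; we need only an easy case.

\begin{Lemma}\label{l:good}
In the notation of Lemma~\ref{l:step}, let $R$ be coisotropic and not
$\gamma$-invariant. Let $Q_1$ be a component of $Q$ such that $s(Q_1)$ is dense in a
good component $C'$ of $L\cap R^+$. Assume that $s\colon e^{-1}R\to R^+$ is \'etale
over the generic point of $C'$. Then $Q_1^\circ$ can be chosen so that, for all
large $n$, the scheme $Q_1^\circ\cap D_n$ is generically reduced and each of its
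components dominates $B$.
\end{Lemma}

\begin{proof}
By hypothesis $Q$ is smooth over $B$ at a general point of $Q_1$. Consider
$$q\colon Z\to\mathbf A^1\times\mathbf P^1,\qquad
q(\rho,[u_0:u_1])=(\tr\rho(\gamma),[u_0:u_1]).$$
By the Cayley--Hamilton theorem $D_n=q^{-1}(\Gamma_n)$, where $\Gamma_n$ is, up to
sign, the graph of the quotient of two consecutive Chebyshev polynomials. This
quotient has degree $n-1$ in every characteristic.

We claim that $q$ is not constant on any component of the fibre of $Q_1$ over a
transcendental $t\in\mathbb C$. Suppose it is, and work in the symplectic manifold
of characters, near the image under $s$ of a general point of that component. The
constant value of $q$ determines a time for the flow of $v_\gamma$. Let $R''$ be the
preimage of $R$ under the flow at that time. It is a coisotropic hypersurface in
$R^+$, with $TR^+=TR''\oplus\mathbb Cv_\gamma$. Locally, the transverse intersection
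$L\cap R^+$ is contained in $R''$, and the trace of $\gamma$ is constant on it. By
\eqref{e:goldman},
$$v_\gamma\in(TL\cap TR^+)^\perp=TL+(TR^+)^\perp
\subset TL+(TR'')^\perp\subset TL+TR''.$$
So $L$ is transverse to $R''$ as well, and $L\cap R''$ has smaller dimension than
$L\cap R^+$. This contradiction proves the claim.

Choose $Q_1^\circ$ smooth over $B$, and such that the differential of $q$ along the
fibres does not vanish on it. The image under $q$ of a component of a geometric
fibre is then either dense or dense in a curve. As $Q_1^\circ$ is of finite type, the
degrees of these curves are bounded. For large $n$, therefore, $D_n$ contains no
component of a fibre. A divisor in $Q_1^\circ$ that did not dominate $B$ would contain
such a component. Hence all components of $Q_1^\circ\cap D_n$ dominate $B$.

It remains to check reducedness over $\overline{\mathbb Q(t)}$. After shrinking
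$Q_1^\circ$, we may assume that on each component of this fibre $q$ is a submersion
onto an open set or onto a smooth curve $\Gamma$. In the first case there is nothing
to prove. In the second case we must show that, after removing from $\Gamma$ a
finite set independent of $n$, it is transverse to $\Gamma_n$ for large $n$. This is
clear if the trace of $\gamma$ is constant on $\Gamma$, as $\Gamma_n$ is a graph.

If the trace is not constant, pass to an \'etale cover of an open subset of $\Gamma$
on which the ratios $\xi$ and $\eta$ of the eigenvalues of $\rho(\gamma)$ and of $h$
are defined, and $d\xi$ does not vanish. Put $J=d\log\eta/d\log\xi$. A point of
tangency $z$ satisfies
$$\eta(z)=\xi(z)^n,\qquad J(z)=n .$$
Let $\mathrm{ht}$ be Moriwaki's height on $\overline{\mathbb Q(t)}$ \cite{Mo}. It
satisfies $\mathrm{ht}(x^n)=n\,\mathrm{ht}(x)$, and $\mathrm{ht}(n)\to\infty$. Since
$\xi$ is not constant, there is also a constant $A$ such that the heights of
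$\eta(z)$ and $J(z)$ are at most $A(\mathrm{ht}\,\xi(z)+1)$. For $n\ge2A$ the first
equation gives $\mathrm{ht}\,\xi(z)\le1$, and then the second gives
$\mathrm{ht}(n)\le2A$. So $n$ is bounded.
\end{proof}

We complete the choices of Section~\ref{s:moving}. At each step, whenever
Lemma~\ref{l:good} applies to a component $Q_1$, we use the open set that it
provides and take $n_i$ large enough for its conclusion. We also take $n_i$ large
enough for Proposition~\ref{p:hyp}. Let $K$ be the resulting hyperbolic knot.

\begin{Proposition}\label{p:good}
Every component of $L_k\cap L'$ is good.
\end{Proposition}

\begin{proof}
Let $C_k$ be such a component and let $(C_j,R_j)$ be the ancestors of $(C_k,L')$. We
have $\dim C_k=5=\dim L'-d$. By \eqref{e:excess} and Proposition~\ref{p:moving},
$$\dim C_j=\dim R_j-d\ge5\qquad\text{for all } j\ge k_0 .$$
So, in this range, the steps of types (a) and (b) are idle, and equality holds in
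those of type (c). In particular $R_j$ is obtained from $L'$ by iterating
$R\mapsto R^+$. It dominates $B$ and is coisotropic.

Since $k\ge2k_0$, Proposition~\ref{p:moving} gives an index $j_0\ge k_0$ for which
$R_{j_0}$ has relative dimension $4b-3$. Then $R_{j_0}$ is a connected component of
the regular scheme $U$, so $C_{j_0}$ is good. For $j>j_0$, we show that $C_j$ is good
if $C_{j-1}$ is.

For a step of type (a), the automorphism $\tau_{\gamma_j}^{n_j}$ carries
$L_{j-1}\cap R_j$ onto $L_j\cap R_j$, and there is nothing more to prove.

For a step of type (b) we have $C_j=C_{j-1}$. By (iii), the schemes $L_{j-1}\cap R_j$
and $L_j\cap R_j$ have the same Zariski tangent space at the point marked on
$C_{j-1}$. Its dimension is $\dim C_j$, so $L_j\cap R_j$ is regular at this point.

Finally consider a step of type (c). Proposition~\ref{p:moving} shows that $C_{j-1}$
is not contained in any member of $\cF_{j-1}$ of dimension less than
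$\dim R_{j-1}$. By the definition of $\cF_{j-1}$, the \'etaleness hypothesis of
Lemma~\ref{l:good} is therefore satisfied. That lemma, the last sentence of
Lemma~\ref{l:step} and \eqref{e:cut} show that $C_j$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The reducible characters of $K$ form a line. Let $V\subset\X(K)_\F$ be an irreducible
closed set of positive dimension, contained neither in this line nor in $\X_G$. Its
generic point is the character of an irreducible representation $\rho$ over an
algebraically closed extension of $\F$. The image of $\rho$ is infinite, and
$\bar\rho(N)\ne1$.

This image does not normalise a torus. Otherwise $\bar\rho$ would map the meridians
to involutions and the group of the double branched cover to the torus. As the first
homology group of that cover is finite, the image would be finite. Hence $\rho$ is
Zariski-dense, and it lies in $U$ by Proposition~\ref{p:two}. So it is a point of
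$L_k\cap L'$.

By Proposition~\ref{p:good}, the components of $L_k\cap L'$ have dimension $5$ and
dominate $\Spec\Z$. All their fibres over $\Spec\Z$ thus have dimension at most $4$.
Conjugacy classes have dimension $3$, so $\dim V=1$.
\end{proof}

\begin{remark}
Curves have to be left out of Theorem~\ref{t:scheme}. A hyperbolic knot always has a
curve through the character of its holonomy. Moreover, the lower bound $5$ of
Section~\ref{s:flows} holds for any knot in bridge position. It shows that a
one-dimensional component in odd characteristic that contains an irreducible
character always lies in the reduction of a component in characteristic zero.
\end{remark}

\section{Prescribed ramification}\label{s:modp}

Let $\Lambda$ be a non-zero commutative ring. Assume that it is generated by finitely
many squares of units, and that it has a unit $u$ such that $u^{12}-1$ is a unit.
For $x\in\Lambda$ and $v\in\Lambda^*$ put
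$$E(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
H(v)=\begin{pmatrix}v&0\\0&v^{-1}\end{pmatrix},\qquad
W=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Let $G_\Lambda\subset\SL(\Lambda)$ be the group generated by $W$ and $E(\Lambda)$. It
contains every $H(v)$. From $H(v)E(x)H(v)^{-1}=E(v^2x)$ we see that $G_\Lambda$ is
finitely generated. Since $u^2-1$ is a unit, it is also perfect, and it is the normal
closure of $H(u)$. The next lemma is an elementary case of the rigidity of abstract
homomorphisms which is used, in higher rank, in \cite{Ra}.

\begin{Lemma}\label{l:ring}
Every non-trivial homomorphism $\sigma\colon G_\Lambda\to\PGL(\F)$ is conjugate to
the one induced by a ring homomorphism $\Lambda\to\F$.
\end{Lemma}

\begin{proof}
Suppose that the abelian group $\sigma(E(\Lambda))$ contains no unipotent element
other than $1$. Then it lies in a torus or is a Klein group, so it is centralised by
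$\sigma(H(u))^6$. This gives $\sigma(E((u^{12}-1)x))=1$ for all $x$, and $\sigma$ is
trivial.

We may therefore assume that $\sigma(E(x))$ is the M\"obius transformation
$z\mapsto z+\psi(x)$, with $\psi$ additive and non-zero. Each $\sigma(H(v))$ fixes
$\infty$, so $\psi(v^2x)=\chi(v)\psi(x)$ for some scalar $\chi(v)$. The squares of
units span $\Lambda$, hence $\psi(1)\ne0$. After conjugation $\psi(1)=1$, and then
$\psi$ is a ring homomorphism.

As $G_\Lambda$ is perfect, $\sigma(W)$ does not fix $\infty$. So the image of $\sigma$
has trivial centraliser, and $\sigma(-1)=1$. Conjugating by a translation, we can
write the involution $\sigma(W)$ as $z\mapsto a/z$. The relation $(WE(1))^3=-1$ now
forces $a=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:scheme}]
We may add an affine line over a finite field to $Y$, and so assume that some fibre
has positive dimension. In the generic fibre of $Y$, choose a dense affine open
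subset of the union of the components of positive dimension. Spread it out over
$\Z[1/M]$, with $M$ even and so divisible that the same description holds in every
fibre. Make a similar choice in the fibre over each odd prime dividing $M$. Let
$\Spec\Lambda_0$ be the disjoint union of these pieces.

On each piece choose a function $u$ and a finite set of ring generators, all of them
non-constant on every component of every geometric fibre. This is possible because a
generator $x$ can be replaced by $u$ and $x+u^j$; on the first piece we make this
choice before fixing $M$. Then $\Lambda_0$ has generators $x_1,\dots,x_m$ with the
same property: take the functions that equal $u$ on all pieces but one, where they
equal $u$, $u+1$ or one of the chosen generators.

Let $\Lambda$ be obtained from $\Lambda_0$ by inverting $u$, $u^{12}-1$ and all the
$x_i$ and $x_i+1$. The components of $(\Spec\Lambda)_\F$ are birational to the
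components of positive dimension of $Y_\F$. The identities
$$x=2\cdot2^{-2}\bigl((x+1)^2-x^2-1\bigr),\qquad v^{-1}=v\cdot v^{-2}$$
show that $\Lambda$ is generated by finitely many squares of units.

Apply Theorem~\ref{t:main} to $G_\Lambda$ and $\mu=H(u)$. The representation
$\pi_1(K)\to\SL(\Lambda)$ defines a map $(\Spec\Lambda)_\F\to\X(K)_\F$. It is a closed
embedding, since $\tr(E(x)W)=x$. Let $Y_+$ be its image, and let $Y_-$ be the product
of $Y_+$ with the non-trivial homomorphism $\pi_1(K)\to\{\pm1\}$. As $G_\Lambda$ is
perfect, this homomorphism takes the value $-1$ on some element of the kernel of
$\pi_1(K)\to G_\Lambda$. That element has trace $\pm2$ on $Y_\pm$, so the two sets are
disjoint. By Lemma~\ref{l:ring}, $\X_G$ consists of $Y_+$, $Y_-$ and two central
characters. All other components of $\X(K)_\F$ have dimension at most one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:closed}]
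Carry out the previous construction with $Y$ the disjoint union of the affine planes
over $\F_p$, for $p\in\mathcal P$, and with $u$ the first coordinate. Let $\mathsf m$
and $\mathsf l$ be the meridian and the longitude of $K$. The image of $\mathsf l$ in
$G_\Lambda$ commutes with $H(u)$, so it equals $H(v)$ for some unit $v$. We shall fill
along $\mathsf m^a\mathsf l^n$, where $n$ is divisible by all primes of $\mathcal P$,
and $a\equiv1\pmod n$ is large. The result is hyperbolic by Thurston's Dehn filling
theorem.

By Proposition~\ref{p:good}, only finitely many components of geometric fibres of
$L_k\cap L'$ over $\Spec\Z$ have constant $t$, and they are in positive
characteristic. At the generic point of such a component, $\rho(\mathsf m)$ is
non-central and has finite order. Choose $n$ divisible by these orders, and by the
corresponding orders of $\rho(\mathsf l)$ whenever they are finite. Then the relation
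$\rho(\mathsf m^a\mathsf l^n)=1$ does not hold identically on any of these components.

On each of the other components, the eigenvalues $(x,y)$ of $\mathsf m$ and
$\mathsf l$ are not constant, and they describe a plane curve whose degree is bounded
independently of the characteristic. For large $a$ it is not contained in the
irreducible curve $x^ay^n=1$. The filling also has only finitely many reducible
characters. If the characteristic of $\F$ is not in $\mathcal P$, then $\X_G$ is
finite, and the proof of Theorem~\ref{t:main} shows that we have considered all curves
of $\X(K)_\F$. So the character variety of the filling is finite.

Now let $p\in\mathcal P$. The character variety of the filling in characteristic $p$
contains the zero set of $u^av^n-1$ on the surface $Y_+$. It suffices to show that
this set is not empty. Restrict to a general line on which $u$ is a coordinate; only
finitely many points of its completion are missing from $Y_+$. Since $p$ divides $n$
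and $a-1$, we have $d\log(u^av^n)=du/u$. So the order of vanishing of $u^av^n-1$ at the
missing points is bounded independently of $a$. Its degree tends to infinity with
$a$, and therefore it has a zero in $Y_+$.
\end{proof}

\begin{remark}
The argument controls the components of $\X(K)$, but not their ideal points. It
leaves open whether a boundary slope of a hyperbolic knot can be strongly detected in
some odd characteristic and not in characteristic zero.
\end{remark}

\end{document}
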